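\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Rank one density and lattice tensor products]
{Rank one density and lattice tensor products: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main theorems of
Papapanayides and Todorov on tensoring with a subspace lattice $\cl M$
that has the rank one density property: $\cl L\otimes\cl M$ has
property (p) when $\cl L$ is commutative and, when $\cl M$ is atomic
Boolean and $\cl L$ is arbitrary, $\cl L\otimes\cl M$ is isomorphic to
the lattice of $\cl L$-valued maps on the atoms of $\cl M$. The Lattice
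Tensor Product Formula is obtained for $\Alg\cl M$ and any unital
operator algebra, without the hypothesis that $\cl M$ be Boolean. No
separability assumptions are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Let $\cl A$ and $\cl B$ be unital algebras of Hilbert space operators.
If $P$ is invariant under $\cl B$ and $M$ is invariant under $\cl A$,
then $P\otimes M$ is invariant under $\cl B\otimes\cl A$. The Lattice
Tensor Product Formula (LTPF) is the assertion that these projections
generate the whole of $\Lat(\cl B\otimes\cl A)$; we refer to \cite{T}
for a survey. Harrison \cite{Har} proved it when one of the factors is
a completely distributive CSL algebra. The case of a scalar factor led
Shulman and Todorov \cite{ST1} to single out property (p), which they
studied further by approximation methods in \cite{ST2}.

Papapanayides and Todorov \cite{PT} considered subspace lattices
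$\cl M$ for which the rank one operators of $\Alg\cl M$ span a weak*
dense subspace. They proved that $\cl M$ has property (p), and that so
does $\cl L\otimes\cl M$ for every separably acting commutative $\cl L$
\cite[Theorems 3.3 and 3.4]{PT}. When $\cl M$ is also atomic Boolean,
they identified $\cl L\otimes\cl M$, for any $\cl L$, with the lattice
of all maps from the atoms of $\cl M$ into $\cl L$
\cite[Theorem 4.6]{PT}. From this they derived a formula for
$\Lat\Alg(\cl L\otimes\cl M)$, and the LTPF for $\Alg\cl M$ and a
reflexive algebra \cite[Theorem 5.1 and Corollary 5.2]{PT}.

In this note we prove all of these results from the definitions, using
only standard functional analysis. There are two simplifications. The
first is that the coefficients in the expansion of an invariant
projection $Q$ inherit the invariance of $Q$ in the first variable.
This yields the LTPF at once, independently of the Boolean theory, and
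removes the appeals made in \cite{PT} to Harrison's theorem and to the
Algebra Tensor Product Formula. The second concerns the main difficulty
in \cite[Theorem 4.6]{PT}, which is to show that the coefficients stay
in $\cl L$ under strong limits. In \cite{PT} this is done through
Halmos' semistrong convergence, the structure of the lattice
$\cl M^{\perp}$, and a formula for orthogonal complements in the tensor
product. We replace these three steps by one operator identity,
(\ref{eq_key}) below, which expresses the difference of two
coefficients in terms of the difference of the projections they come
from.

After fixing notation in Section \ref{s_prel}, we prove the expansion
theorem and the results on property (p) in Section \ref{s_p}. Atomic
Boolean lattices are treated in Section \ref{s_absl}, and the LTPF in
Section \ref{s_ltpf}. The last two sections use Section \ref{s_p} only
through Theorem \ref{th_exp} and Corollary \ref{c_refl}. The results of
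\cite{PT} on semistrong closedness are not needed and are not revisited.

\section{Preliminaries}\label{s_prel}

Throughout, $H$ and $K$ are non-zero Hilbert spaces of arbitrary
dimension, and $\cl P_H$ is the lattice of all orthogonal projections
on $H$. We identify a projection $P$ with its range, writing $x\in P$
when $Px=x$, and we set $P^{\perp}=I-P$. By a \emph{subspace lattice} we
mean a strongly closed sublattice of $\cl P_H$ that contains $0$ and
$I$. It contains the join and the meet of each of its subsets, because
monotone nets of projections converge strongly.

The projections invariant under a set $\cl S$ of operators form a
subspace lattice $\Lat\cl S$. The operators leaving invariant a set
$\cl L$ of projections form a weak* closed unital algebra $\Alg\cl L$.
A subspace lattice $\cl L$ is \emph{reflexive} if
$\Lat\Alg\cl L=\cl L$, and is a \emph{CSL} if its elements commute. It
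is an \emph{atomic Boolean subspace lattice} (ABSL) if it is
distributive and complemented, and each of its elements is a join of
\emph{atoms}, that is, of minimal non-zero elements.

For subspace lattices $\cl L$ on $K$ and $\cl M$ on $H$, the tensor
product $\cl L\otimes\cl M$ is the smallest subspace lattice on
$K\otimes H$ containing $L\otimes M$ for all $L\in\cl L$, $M\in\cl M$.
This operation is associative, since
$L\otimes M=(L\otimes I)\wedge(I\otimes M)$ and tensoring with $I$
preserves joins, meets and strong limits of projections. For unital
algebras, $\cl B\otimes\cl A$ denotes the weak* closed span of the
elementary tensors, and $1\otimes\cl A=\bb CI\otimes\cl A$. Checking on
generators, we see that
\begin{equation}\label{eq_triv}
\Lat\cl B\otimes\Lat\cl A\subseteq\Lat(\cl B\otimes\cl A),\qquad
\Alg\cl L\otimes\Alg\cl M\subseteq\Alg(\cl L\otimes\cl M).
\end{equation}
The LTPF for $\cl B$ and $\cl A$ states that the first inclusion is an
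equality. Following \cite{ST1}, we say that $\cl L$ has
\emph{property (p)} if $\cl P_{\ell^2}\otimes\cl L$ is reflexive.

For $x,y\in H$, define $R_{x,y}$ on $H$ and $V_x:K\to K\otimes H$ by
$R_{x,y}z=(z,y)x$ and $V_xk=k\otimes x$. Then
$$V_y^*(k\otimes z)=(z,y)k,\qquad
(I\otimes R_{x,y})\xi=(V_y^*\xi)\otimes x .$$
A subspace lattice $\cl M$ has the \emph{rank one density property} if
the span of the rank one operators in $\Alg\cl M$ is weak* dense in
$\Alg\cl M$. This span is an ideal, so it is equivalent to ask that its
weak* closure contain $I$.

We use the coefficients introduced in \cite{PT}. For projections $Q$ on
$K\otimes H$ and $M$ on $H$, put
$$f_Q(M)=\{k\in K: k\otimes x\in Q\text{ for all }x\in M\}.$$
This is the largest $P\in\cl P_K$ with $P\otimes M\leq Q$. It is clear
from the definition that $f_Q(M)$ decreases as $M$ increases, that
$Q\mapsto f_Q(M)$ preserves arbitrary meets, and that, for
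$B\in\cl B(K)$,
\begin{equation}\label{eq_inv}
Q\in\Lat\{B\otimes I\}\ \Longrightarrow\ f_Q(M)\in\Lat\{B\}.
\end{equation}

\section{Rank one density and property (p)}\label{s_p}

We begin with the expansion theorem \cite[Theorem 3.3]{PT}. As in
\cite[Lemma 3.2]{PT}, the proof rests on applying rank one operators in
the second variable, but no description of cyclic subspaces is
required. Its first step is the relevant part of Longstaff's criterion
for rank one operators \cite{L}.

\begin{theorem}\label{th_exp}
Let $\cl M$ be a subspace lattice on $H$ with the rank one density
property, and let $\cl A=\Alg\cl M$. Every projection
$Q\in\Lat(1\otimes\cl A)$ on $K\otimes H$ satisfies
$$Q=\bigvee_{M\in\cl M}f_Q(M)\otimes M.$$
Consequently, $\Lat(1\otimes\cl A)=\cl P_K\otimes\cl M$, and the map
$Q\mapsto f_Q|_{\cl M}$ is injective and meet preserving on this
lattice.
\end{theorem}

\begin{proof}
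Call the join $N$; clearly $N\leq Q$. Let $R_{x,y}\in\cl A$, which
means that each element of $\cl M$ either contains $x$ or is orthogonal
to $y$. If $M$ is the smallest element of $\cl M$ containing $x$, it
follows that $R_{z,y}\in\cl A$ for all $z\in M$. Hence, for $\xi\in Q$,
$$(V_y^*\xi)\otimes z=(I\otimes R_{z,y})\xi\in Q,\qquad z\in M.$$
Thus $V_y^*\xi\in f_Q(M)$, and so
$(I\otimes R_{x,y})\xi\in f_Q(M)\otimes M\leq N$. We have shown that
$N^{\perp}(I\otimes T)Q=0$ for every rank one $T\in\cl A$. By linearity
and weak* continuity the same holds for $T=I$, and so $Q=N$. The
remaining assertions follow from this, (\ref{eq_triv}) and the
definition of $f_Q$.
\end{proof}

\begin{corollary}\label{c_refl}
Let $\cl M$ have the rank one density property and let $\cl L$ be any
subspace lattice. Then
$$\Lat\Alg(\cl L\otimes\cl M)\subseteq(\Lat\Alg\cl L)\otimes\cl M.$$
In particular, $\cl M$ has property (p) and, if $\cl L$ is reflexive
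(resp.\ has property (p)), then $\cl L\otimes\cl M$ is reflexive
(resp.\ has property (p)).
\end{corollary}

\begin{proof}
By (\ref{eq_triv}), a projection $Q\in\Lat\Alg(\cl L\otimes\cl M)$ is
invariant under $1\otimes\Alg\cl M$ and under $B\otimes I$ for
$B\in\Alg\cl L$. Theorem \ref{th_exp} therefore applies to $Q$, and its
coefficients lie in $\Lat\Alg\cl L$ by (\ref{eq_inv}). This proves the
inclusion, and with it the statement on reflexivity. For property (p),
apply that statement to $\cl P_{\ell^2}$ and to
$\cl P_{\ell^2}\otimes\cl L$.
\end{proof}

To extend this to $\cl L\otimes\cl M$ with $\cl L$ a CSL, it is now
enough to know that every CSL has property (p). That result is due to
Shulman and Todorov \cite{ST1,ST2}, but we include a proof so that
nothing is left to citation. The next lemma is a form of their
approximation principle (see \cite[Proposition 4.1]{ST2}). The passage
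from finite lattices to general CSLs has its origin in the proofs of
Arveson's reflexivity theorem given by Shulman \cite{S} and Haydon
\cite{Hay}.

\begin{lemma}\label{l_app}
Let $(\cl A_\alpha)$ be a downward directed family of weak* closed
unital subalgebras of $\cl B(H)$, with intersection $\cl A$. On
$\ell^2\otimes H$, every $Q\in\Lat(1\otimes\cl A)$ lies in the strong
closure of $\bigcup_\alpha\Lat(1\otimes\cl A_\alpha)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, $\xi_1,\dots,\xi_n\in Q$ and
$\eta_1,\dots,\eta_n\in Q^{\perp}$. It suffices to find $\alpha$ and
$Q'\in\Lat(1\otimes\cl A_\alpha)$ such that all the vectors
$Q'^{\perp}\xi_i$ and $Q'\eta_j$ have norm less than $\varepsilon$.

Write $\omega_{u,v}(T)=((I\otimes T)u,v)$ for $T\in\cl B(H)$. By the
Schmidt decomposition of trace class operators, each weak* continuous
functional $\rho$ on $\cl B(H)$ equals $\omega_{u,v}$ for some
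$u,v\in\ell^2\otimes H$ with $\|u\|^2=\|v\|^2=\|\rho\|$. The union of
the preannihilators of the $\cl A_\alpha$ is a subspace whose
annihilator is $\cl A$. Since $\omega_{\xi_i,\eta_j}$ vanishes on
$\cl A$, it lies in the norm closure of this union, by the Hahn--Banach
theorem. Hence there are an index $\alpha$ and vectors $u_{ij},v_{ij}$
of norm less than $\varepsilon/(2n)$ such that
$\omega_{\xi_i,\eta_j}+\omega_{u_{ij},v_{ij}}$ vanishes on
$\cl A_\alpha$ for all $i,j$.

Choose isometries $S$ and $S_{ij}$ ($1\leq i,j\leq n$) on $\ell^2$ with
mutually orthogonal ranges, where $S$ fixes so many of the first basis
vectors that $S\otimes I$ moves each $\xi_i$ and each $\eta_j$ by less
than $\varepsilon/2$. Set
$$\xi_i'=(S\otimes I)\xi_i+\sum_{l=1}^n(S_{il}\otimes I)u_{il},\qquad
\eta_j'=(S\otimes I)\eta_j+\sum_{l=1}^n(S_{lj}\otimes I)v_{lj}.$$
Then $\|\xi_i'-\xi_i\|<\varepsilon$ and
$\|\eta_j'-\eta_j\|<\varepsilon$. Moreover,
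$\omega_{\xi_i',\eta_j'}=\omega_{\xi_i,\eta_j}+\omega_{u_{ij},v_{ij}}$,
which vanishes on $\cl A_\alpha$. Thus the invariant subspace
$Q'=\bigvee_i\overline{(1\otimes\cl A_\alpha)\xi_i'}$ contains every
$\xi_i'$ and is orthogonal to every $\eta_j'$, and so it has the
required properties.
\end{proof}

\begin{theorem}\label{th_csl}
If $\cl L$ is a CSL and $\cl M$ has the rank one density property, then
$\cl L\otimes\cl M$ has property (p).
\end{theorem}

\begin{proof}
Let $F\subseteq\cl L$ be finite, and let $\cl L_F$ be the lattice
generated by $F\cup\{0,I\}$. As the elements of $F$ commute, there is a
finite orthogonal decomposition $I=G_1+\dots+G_r$ such that each element
of $\cl L_F$ is a sum of some of the $G_i$. Every rank one projection
below one of the $G_i$ belongs to $\Alg\cl L_F$, so the finite subspace
lattice $\cl L_F$ has the rank one density property. By Theorem
\ref{th_exp},
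$$\Lat(1\otimes\Alg\cl L_F)=\cl P_{\ell^2}\otimes\cl L_F
\subseteq\cl P_{\ell^2}\otimes\cl L.$$
The algebras $\Alg\cl L_F$ decrease to $\Alg\cl L$, so (\ref{eq_triv})
and Lemma \ref{l_app} give
$$\Lat\Alg(\cl P_{\ell^2}\otimes\cl L)\subseteq\Lat(1\otimes\Alg\cl L)
\subseteq\cl P_{\ell^2}\otimes\cl L.$$
Hence $\cl L$ has property (p), and Corollary \ref{c_refl} applies.
\end{proof}

\section{Tensor products with atomic Boolean subspace lattices}
\label{s_absl}

In this section, $\cl M$ is an ABSL on $H$ and $\cl E$ is the set of
its atoms. For a subspace lattice $\cl L$ on $K$, let $m(\cl E,\cl L)$
be the complete lattice of all maps $\cl E\to\cl L$, ordered pointwise.
For $f\in m(\cl E,\cl P_K)$ and $Q\in\cl P_{K\otimes H}$, set
$$\theta(f)=\bigvee_{E\in\cl E}f(E)\otimes E,\qquad
\phi(Q)=f_Q|_{\cl E}.$$
The following lemma does not require rank one density. The choice of
the vectors $x$ and $y$ in its proof is taken from
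\cite[Lemma 4.3]{PT}.

\begin{lemma}\label{l_cont}
Let $f\in m(\cl E,\cl P_K)$.

{\rm(i)} We have $\phi(\theta(f))=f$.

{\rm(ii)} If $(f_\alpha)$ is a net in $m(\cl E,\cl P_K)$ and
$\theta(f_\alpha)\to\theta(f)$ strongly, then $f_\alpha(E)\to f(E)$
strongly for each $E\in\cl E$.
\end{lemma}

\begin{proof}
Fix $E\in\cl E$ and let $E'$ be its complement in $\cl M$. Any other
atom $F$ lies below $E'$, since
$F=(F\wedge E)\vee(F\wedge E')=F\wedge E'$. Take a non-zero $x\in E$.
As $x\notin E'$, there is a vector $y$ orthogonal to $E'$ with
$(x,y)=1$. Put $V=V_x$ and $W=V_y^*$, so that $WV=I$.

Write $P=f(E)$ and $Q=\theta(f)$. The operator $V$ maps $P$ into $Q$.
The operator $W$ maps $P\otimes E$ into $P$ and annihilates
$f(F)\otimes F$ for $F\neq E$, so it maps $Q$ into $P$. In other words,
\begin{equation}\label{eq_vw}
QVP=VP,\qquad P^{\perp}WQ=0.
\end{equation}

(i) Clearly $P\leq f_Q(E)$. Conversely, if $k\in f_Q(E)$ then
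$Vk\in Q$, and so $k=WVk\in P$.

(ii) The projections $P_\alpha=f_\alpha(E)$ and
$Q_\alpha=\theta(f_\alpha)$ also satisfy (\ref{eq_vw}), with the same
$V$ and $W$. Therefore
$$P_\alpha^{\perp}W(Q-Q_\alpha)VP=P_\alpha^{\perp}P,\qquad
P^{\perp}W(Q-Q_\alpha)VP_\alpha=-P^{\perp}P_\alpha.$$
Adding the first equation to the adjoint of the second, we obtain
\begin{equation}\label{eq_key}
P-P_\alpha=P_\alpha^{\perp}W(Q-Q_\alpha)VP
+P_\alpha V^*(Q-Q_\alpha)W^*P^{\perp}.
\end{equation}
In both terms, the factor to the left of $Q-Q_\alpha$ is uniformly
bounded and the factor to the right is independent of $\alpha$. Hence
both terms tend strongly to zero.
\end{proof}

We can now prove \cite[Theorem 4.6]{PT}.

\begin{theorem}\label{th_absl}
Suppose that the ABSL $\cl M$ has the rank one density property, and
let $\cl L$ be any subspace lattice on $K$. Then
$\theta:m(\cl E,\cl L)\to\cl L\otimes\cl M$ is an isomorphism of
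complete lattices, and its inverse is the restriction of $\phi$.
\end{theorem}

\begin{proof}
For $Q\in\cl P_K\otimes\cl M$ and $M\in\cl M$ we have
$$f_Q(M)\otimes M=\bigvee_{E\in\cl E,\,E\leq M}f_Q(M)\otimes E
\leq\theta(\phi(Q))\leq Q,$$
so $\theta(\phi(Q))=Q$ by Theorem \ref{th_exp}. Together with Lemma
\ref{l_cont}\,(i), this shows that $\theta$ and $\phi$ are mutually
inverse bijections between $m(\cl E,\cl P_K)$ and
$\cl P_K\otimes\cl M$. Both preserve order, and hence all joins and
meets. It follows that
$$\theta(m(\cl E,\cl L))
=\{Q\in\cl P_K\otimes\cl M: f_Q(E)\in\cl L\text{ for all }E\in\cl E\}$$
is a lattice, and it is strongly closed by Lemma \ref{l_cont}\,(ii).
This lattice is contained in $\cl L\otimes\cl M$ and contains each
generator $L\otimes M=\bigvee_{E\leq M}L\otimes E$. It is therefore
equal to $\cl L\otimes\cl M$.
\end{proof}

\section{The LTPF and further consequences}\label{s_ltpf}

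The next theorem contains \cite[Theorem 5.1 and Corollary 5.2]{PT},
where $\cl M$ is assumed to be an ABSL and $\cl B$ to be reflexive.

\begin{theorem}\label{th_ltpf}
Let $\cl M$ be a subspace lattice on $H$ with the rank one density
property, and let $\cl A=\Alg\cl M$.

{\rm(i)} For every unital algebra $\cl B\subseteq\cl B(K)$,
$$\Lat(\cl B\otimes\cl A)=\Lat\cl B\otimes\Lat\cl A
=(\Lat\cl B)\otimes\cl M.$$

{\rm(ii)} For every subspace lattice $\cl L$ on $K$,
$$\Lat\Alg(\cl L\otimes\cl M)=(\Lat\Alg\cl L)\otimes\cl M.$$
If $\cl M$ is an ABSL with set of atoms $\cl E$, this lattice equals
$\theta(m(\cl E,\Lat\Alg\cl L))$.
\end{theorem}

\begin{proof}
(i) Theorem \ref{th_exp} and (\ref{eq_inv}) give the first inclusion in
$$\Lat(\cl B\otimes\cl A)\subseteq(\Lat\cl B)\otimes\cl M
\subseteq\Lat\cl B\otimes\Lat\cl A\subseteq\Lat(\cl B\otimes\cl A).$$
The second is trivial and the third is (\ref{eq_triv}).

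(ii) One inclusion is Corollary \ref{c_refl}. For the other, let
$T\in\Alg(\cl L\otimes\cl M)$. For $P\in\cl P_K$ and $x,y\in H$,
$$V_y^*(P^{\perp}\otimes I)T(P\otimes I)V_x=P^{\perp}(V_y^*TV_x)P.$$
So $T$ leaves $P\otimes I$ invariant precisely when all the operators
$V_y^*TV_x$ leave $P$ invariant. Taking $P\in\cl L$ shows that these
operators lie in $\Alg\cl L$. Hence $T$ leaves $P\otimes I$ invariant
for every $P\in\Lat\Alg\cl L$, and then also
$P\otimes M=(P\otimes I)\wedge(I\otimes M)$ for every $M\in\cl M$. The
last assertion follows from Theorem \ref{th_absl}.
\end{proof}

Finally, we recover \cite[Corollary 5.3 and Theorem 5.6]{PT}.

\begin{corollary}
Let $\cl M$ be an ABSL with the rank one density property and let
$\cl L$ be a subspace lattice.

{\rm(i)} The lattice $\cl L\otimes\cl M$ is reflexive precisely when
$\cl L$ is.

{\rm(ii)} If $\cl L$ is an ABSL then so is $\cl L\otimes\cl M$, and its
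atoms are the projections $D\otimes E$, where $D$ and $E$ are atoms of
$\cl L$ and $\cl M$, respectively.
\end{corollary}

\begin{proof}
(i) By Theorems \ref{th_absl} and \ref{th_ltpf} and the injectivity of
$\theta$, the lattice $\cl L\otimes\cl M$ is reflexive if and only if
$m(\cl E,\cl L)=m(\cl E,\Lat\Alg\cl L)$.

(ii) The product lattice $m(\cl E,\cl L)$ is atomic Boolean. Its atoms
are the maps that send a single $E\in\cl E$ to an atom $D$ of $\cl L$
and vanish elsewhere. The isomorphism $\theta$ takes such a map to
$D\otimes E$.
\end{proof}

\end{document}
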